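\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\sphere}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Einf}{\mathbb{E}_{\infty}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Cts}{\operatorname{Map}_{\mathrm{cts}}}

\title{Chromatic blueshift for finite spectra via perfect rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang proved that the Tate-Frobenius identifies $L_{n-1}L_{K(n)}Y$ with $(L_nY)^{t\Sigma_p}$ when $Y$ is finite of type $n-1$. We give a shorter proof, which is the same at every height and prime. It reduces the theorem to the bijectivity of Frobenius on a perfect $\F_p$-algebra.
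\end{abstract}
\maketitle

\section{Introduction}

The Tate construction lowers chromatic height. This was shown by Greenlees and Sadofsky \cite{GS} for periodic complex oriented theories, and by Hovey and Sadofsky \cite{HS} for all $L_n$-local spectra with trivial action. One would like to know which spectrum of lower height appears.

For $Y$ finite of type $n-1$, Hopkins and Mahowald conjectured that $(L_nY)^{tC_2}$ is a sum of two shifted copies of $L_{n-1}(Y^{\wedge}_2)$; see \cite{AMS}. The chromatic splitting conjecture makes the same prediction for $L_{n-1}L_{K(n)}Y$. That prediction fails for $n=p=2$ \cite{BGH}, and is the subject of the recent work \cite{BMR}. Huang \cite{Huang} showed that the two spectra agree, whether or not they split. The purpose of this note is to give a simpler proof of his theorem.

\begin{maintheorem}[Huang; Theorem \ref{main}]
Fix a prime $p$ and a height $n\geq 1$, and let $\Sigma_p$ act trivially on a finite $p$-local spectrum $Y$ of type $n-1$. Then the maps
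\[
L_{n-1}L_{K(n)}Y\xrightarrow{\ \psi_Y\ }(L_{K(n)}Y)^{t\Sigma_p}\longleftarrow (L_nY)^{t\Sigma_p}
\]
are natural equivalences. Here $\psi_Y$ comes from the Tate-Frobenius of $L_{K(n)}\sphere$, and the other map comes from $K(n)$-localization.
\end{maintheorem}

Huang reports that Heuts, Meier and Nikolaus obtained the case $n=1$ independently. His own proof resolves $L_{K(n)}\sphere$ by the rings $C^s=L_{K(n)}(E_n^{\otimes (s+1)})$ and compares the two sides termwise, modulo $I=(p,u_1,\ldots,u_{n-2})$. For $C^0$ he uses a calculation of Hahn \cite{Hahn}, a flatness theorem of Strickland, and the ring structures of Hahn and Wilson on quotient spectra. The higher terms require a second calculation, based on $\Einf$ evaluation maps $C^s\to E_n$. Generalized Moore spectra and the thick subcategory theorem then lead back to $Y$, and height one has a separate argument.

We keep Huang's descent and his reduction modulo $I$, and replace the rest. The main observation is that the Tate-Frobenius $\psi$ of $C^s$ need not be computed. Modulo $I$, it is a map between two rings that are complete and torsion-free with respect to $u_{n-1}$ and $\psi(u_{n-1})$. Modulo these elements, it is the ordinary Frobenius of a perfect ring. It is therefore bijective, just as a Frobenius lift on the Witt vectors of a perfect ring is. This single argument (Lemma \ref{key}) covers all $s\geq0$ and $n\geq1$. Landweber exactness turns it into the statement that $\psi$ is a $K(n-1)$-equivalence, and the K\"unneth formula then handles every $Y$ at once. No quotient spectra or special finite complexes are needed.

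The valuation of $\psi(u_{n-1})$, equation \eqref{valuation} below, is due to Hahn \cite[Lemma 2.5 and Proposition 4.5]{Hahn}. We reprove it along his lines. Where he uses the $H_\infty$ orientations of Ando and Zhu, we use only the standard fact that power operations take Thom classes to Thom classes (compare \cite[Section 7]{HL}). Power operations on Lubin--Tate theories of perfect rings also play a central role in \cite{BSY}. Nothing is quoted from \cite{Huang} or \cite{Hahn} in the proofs.

\section*{Statement of AI use}
This note was written by an AI system.

\section*{Notation and Conventions}
\begin{itemize}
\item Write $E=E_n$ for Morava $E$-theory, with $E_*=W(\F_{p^n})[[u_1,\ldots,u_{n-1}]][\beta^{\pm1}]$ and $|\beta|=2$. Put $u_0=p$, $u_n=1$ and $I_j=(u_0,\ldots,u_{j-1})$.
\item Fix the usual orientation $BP\to E$, which sends $v_j$ to $u_j\beta^{p^j-1}$ for $0\leq j\leq n$. The associated coordinate $z\in E^0(\mathbb{CP}^\infty)$ satisfies
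\begin{equation}\label{pseries}
[p](z)\equiv u_jz^{p^j}\pmod{I_j,\ z^{p^j+1}},\qquad 0\leq j\leq n.
\end{equation}
\item Put $I=I_{n-1}$, $\mm=I_n$, $t=u_{n-1}$ and $q=p^{n-1}$. At height one, $I=0$, $t=p$ and $q=1$. We set $K(0)=H\mathbb{Q}$ and $L_{-1}=0$.
\item Groups act trivially, except on $p$-th tensor powers. For an $E$-algebra $R$, elements of $R_*=\pi_*R$ are regarded as elements of $\pi_*R^{tG}$ through the canonical map $R\to R^{hG}\to R^{tG}$. The Tate-Frobenius is always written out.
\end{itemize}

\section{Three properties of the Tate-Frobenius map}

The Tate-Frobenius of an $\Einf$-ring $R$ is the composite $R\to (R^{\otimes p})^{tC_p}\to R^{tC_p}$ of the Tate diagonal and the multiplication. It lifts to a natural $\Einf$-map $R\to(R^{tC_p})^{h\F_p^\times}$ \cite[Corollary IV.1.4]{NS}. When $R$ is $p$-local, restriction identifies $R^{t\Sigma_p}$ with this target, and
\begin{equation}\label{invariants}
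\pi_*R^{t\Sigma_p}=(\pi_*R^{tC_p})^{\F_p^\times}.
\end{equation}
This is the usual stable element formula: $C_p$ is a Sylow subgroup with Weyl group $\F_p^\times$, distinct Sylow subgroups meet trivially, and the Tate construction for the trivial group is zero. We thus have a natural map of $\Einf$-rings
\[
\psi\colon R\longrightarrow R^{t\Sigma_p}.
\]

\begin{lemma}\label{three}
Let $R$ be an $\Einf$-$E$-algebra.
\begin{enumerate}[\upshape(a)]
\item For $x\in R_0$, the class $\psi(x)\in\pi_0R^{tC_p}$ is the image of a class in $R^0(BC_p)$ whose restriction to a point is $x^p$.
\item In $\pi_2R^{tC_p}$ we have $\psi(\beta)=wz^{p-1}\beta$, where $w$ is a unit of $R^0(BC_p)$.
\item In $\pi_*R^{t\Sigma_p}$, for $0\leq j\leq n$, we have $\psi(v_j)\equiv v_j$ modulo $I_j$, and $\psi(I_j)$ generates the same ideal as $I_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pointed space $X$, the Tate diagonal of $\Sigma^\infty X$ is induced by the diagonal $X\to X^{\wedge p}$. Indeed, both give natural maps $X\to\Omega^\infty((\Sigma^\infty X)^{\otimes p})^{tC_p}$. They agree for $X=S^0$ by the definition of the Tate diagonal \cite[Definition III.1.4]{NS}, so they agree in general by the Yoneda lemma. Hence, for $x\in\pi_mR$ with $m\geq0$, the class $\psi(x)$ is the image of the equivariant map
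\[
S^m\xrightarrow{\ \mathrm{diag}\ }(S^m)^{\wedge p}\xrightarrow{\ x^{\otimes p}\ }R^{\otimes p}\longrightarrow R,
\]
viewed as an element of $\pi_mR^{hC_p}$. The case $m=0$ is (a).

Now take $x=\beta$. Then $(S^2)^{\wedge p}$ is the sphere of the regular representation $\mathbb{C}\oplus L\oplus\cdots\oplus L^{p-1}$, where $L$ is the standard character, and the diagonal is the inclusion of the first summand. The map $(S^2)^{\wedge p}\to R$ is nonequivariantly the unit $\beta^p$, so it is a Thom class for this representation over $BC_p$. It therefore differs from the standard Thom class by a unit of $R^0(BC_p)$. The standard Thom class pulls back along the diagonal to $\beta\prod_{a=1}^{p-1}[a](z)$, and each $[a](z)$ is a unit times $z$. This proves (b).

The canonical map and $\psi$ give two ring maps $BP\to R^{t\Sigma_p}$, and hence a ring homomorphism $BP_*BP\to\pi_*R^{t\Sigma_p}$. The congruence in (c) is the image of the standard congruence
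\begin{equation}\label{eta}
\eta_R(v_j)\equiv\eta_L(v_j)\pmod{\eta_L(v_0),\ldots,\eta_L(v_{j-1})}.
\end{equation}
The claim about ideals follows by induction on $j$, since $\beta$ and $\psi(\beta)$ are units.
\end{proof}

\section{Residually perfect $E$-algebras modulo $(p,\ldots,u_{n-2})$}

Call an $\Einf$-$E$-algebra $R$ \emph{residually perfect} if
\begin{itemize}
\item $R_*$ is even and flat over $E_*$;
\item the rings $R_0$ and $A=R_0/I$ are $\mm$-adically complete;
\item $x\mapsto x^p$ is bijective on $\kappa=R_0/\mm$.
\end{itemize}
For such an $R$, the Gysin sequence and the Thom isomorphism give
\[
R^*(BC_p)=R^*[[z]]/([p](z)),\qquad \pi_*R^{tC_p}=R^{-*}(BC_p)[z^{-1}].
\]
An element $a\in\F_p^\times$ acts $R_*$-linearly, sending $z$ to $[a](z)=az+\cdots$.

We use Weierstrass preparation in the following form \cite[Lemma 5.1]{HKR}: if a ring $\Lambda$ is $J$-adically complete and $f\in\Lambda[[z]]$ is a unit times $z^d$ modulo $J$, then $\Lambda[[z]]/(f)$ is a free $\Lambda$-module of rank $d$. In particular, $R^0(BC_p)$ is free over $R_0$. So $\pi_*R^{tC_p}$ is even and flat over $E_*$. The same holds for $\pi_*R^{t\Sigma_p}$, which is a direct summand by \eqref{invariants}.

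\begin{lemma}\label{key}
If $R$ is residually perfect, then $\psi$ induces an isomorphism
\[
(R_0/I)[t^{-1}]\xrightarrow{\ \cong\ }(\pi_0R^{t\Sigma_p})/I.
\]
\end{lemma}

\begin{proof}
By \eqref{pseries} for $j=n-1$ and $j=n$, we have $[p](z)\equiv z^qg(z)$ modulo $I$, where
\[
g(z)=t\,w_1+z^{(p-1)q}\,w_2
\]
for units $w_1,w_2$ of $(E_0/I)[[z]]$. Put $B=A[[z]]/(g)$. Then
\begin{equation}\label{B}
(\pi_0R^{tC_p})/I=B[z^{-1}],\qquad B/z=\kappa,\qquad t\in z^{(p-1)q}B^\times.
\end{equation}
The ring $A$ is $t$-adically complete and $t$-torsion-free, and $B$ is a finite free $A$-module by Weierstrass preparation. By \eqref{B}, it follows that $B$ is $z$-adically complete and $z$-torsion-free. So $B$ is a subring of $B[z^{-1}]$, namely the image of $R^0(BC_p)$, and it is stable under $\F_p^\times$. Let $B'=B^{\F_p^\times}$. By Lemma \ref{three}(a) and (c), $\psi$ induces a ring homomorphism
\[
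\bar\psi\colon A\longrightarrow B'.
\]

Since $v_{n-1}=t\beta^{q-1}$, parts (b) and (c) of Lemma \ref{three} show that the element $e=\bar\psi(t)$ satisfies
\begin{equation}\label{valuation}
e=t\left(\frac{\beta}{\psi(\beta)}\right)^{q-1}\in z^{(p-1)q-(p-1)(q-1)}B^\times=z^{p-1}B^\times .
\end{equation}
As $p-1$ is invertible, taking invariants is exact, and $B'$ is a direct summand of $B$ as a $B'$-module. Thus $B'$ is $e$-adically complete and $e$-torsion-free, and $B'/e=(B/z^{p-1})^{\F_p^\times}$. The module $B/z^{p-1}$ has a filtration with quotients $\kappa z^j$ for $0\leq j\leq p-2$, and $a\in\F_p^\times$ acts on $\kappa z^j$ by $a^j$. Only $j=0$ contributes invariants, so reduction modulo $z$ gives $B'/e\cong\kappa$.

By Lemma \ref{three}(a), the resulting map
\[
\kappa=A/t\xrightarrow{\ \bar\psi\ }B'/e\cong\kappa
\]
is $x\mapsto x^p$, which is bijective. By torsion-freeness, $A/t^j\to B'/e^j$ is then bijective for every $j$. By completeness, so is $\bar\psi$. Inverting $t$ gives
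\[
A[t^{-1}]\cong B'[e^{-1}]=(B[z^{-1}])^{\F_p^\times}=(\pi_0R^{t\Sigma_p})/I. \qedhere
\]
\end{proof}

\begin{corollary}\label{perfect}
If $R$ is residually perfect, then $\psi\colon R\to R^{t\Sigma_p}$ is a $K(n-1)$-equivalence.
\end{corollary}

\begin{proof}
Orient $T=R^{t\Sigma_p}$ by the composite $BP\to R\xrightarrow{\psi}T$. By flatness over $E_*$, each $v_j$ with $j\leq n$ acts injectively on $R_*/I_j$ and on $T_*/I_j$, and $v_n$ is a unit. By Lemma \ref{three}(c), the same is true of $\psi(v_j)$ acting on $T_*/\psi(I_j)$. The Landweber exact functor theorem \cite{Lan} therefore identifies $\psi_*\colon R_*X\to T_*X$, for every spectrum $X$, with
\[
\psi\otimes1\colon R_*\otimes_{BP_*}BP_*X\longrightarrow T_*\otimes_{BP_*}BP_*X.
\]

Take $X=K(n-1)$. By \eqref{eta}, the elements $v_0,\ldots,v_{n-2}$ act by zero on $BP_*K(n-1)$, and $v_{n-1}$ acts invertibly. So it suffices that
\[
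(R_*/I)[t^{-1}]\longrightarrow (T_*/\psi(I))[\psi(t)^{-1}]=T_*/I
\]
be an isomorphism. In degree zero this is Lemma \ref{key}. The other degrees follow because both rings are even, with units $\beta$ and $\psi(\beta)$ in degree two.
\end{proof}

\section{Descent to the $K(n)$-local sphere}

Consider the cosimplicial $\Einf$-ring $C^s=L_{K(n)}(E^{\otimes(s+1)})$, augmented by $L_{K(n)}\sphere$. We recall two standard facts about it. The first goes back to Morava, and the second to Hopkins and Ravenel.
\begin{enumerate}[(i)]
\item Make $C^s$ an $E$-algebra through its last factor. Then $\pi_*C^s\cong\Cts(\mathbb{G}_n^s,E_*)$ as $E_*$-algebras, where $\mathbb{G}_n$ is the profinite extended Morava stabilizer group \cite[Section 2]{DH}.
\item The tower $\{\Tot_mC^\bullet\}_m$ is pro-constant with value $L_{K(n)}\sphere$ \cite[Propositions 3.20 and 10.10]{Mat}. Since each $\Tot_m$ is a finite limit, $F(L_{K(n)}\sphere)\simeq\Tot F(C^\bullet)$ for every exact functor $F\colon\Sp_{K(n)}\to\Sp$.
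\end{enumerate}

\begin{lemma}\label{Cs}
Each $C^s$, $s\geq0$, is residually perfect.
\end{lemma}

\begin{proof}
Let $S=\mathbb{G}_n^s$. Finitely generated $E_0$-modules $M$ are profinite, and surjections of profinite groups have continuous sections. So $M\mapsto\Cts(S,M)$ is exact on such modules, and therefore $\pi_0C^s\otimes_{E_0}M=\Cts(S,M)$. This shows that $\pi_0C^s$ is flat over $E_0$. It also gives completeness, since $\Cts(S,M)=\lim_j\Cts(S,M/\mm^jM)$ for $M=E_0$ and $M=E_0/I$. Finally, $(\pi_0C^s)/\mm=\Cts(S,\F_{p^n})$ is perfect.
\end{proof}

\begin{corollary}\label{sphere}
The map $\psi\colon L_{K(n)}\sphere\to(L_{K(n)}\sphere)^{t\Sigma_p}$ is a $K(n-1)$-equivalence.
\end{corollary}

\begin{proof}
Apply (ii) to the exact functors $K(n-1)\otimes(-)$ and $K(n-1)\otimes(-)^{t\Sigma_p}$. As $\psi$ is natural in $\Einf$-rings, the map $K(n-1)\otimes\psi$ is the totalization of
\[
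K(n-1)\otimes C^\bullet\longrightarrow K(n-1)\otimes(C^\bullet)^{t\Sigma_p}.
\]
This is an equivalence in each degree by Lemma \ref{Cs} and Corollary \ref{perfect}.
\end{proof}

\section{Proof of the main theorem}

The last input is the theorem of Hovey and Sadofsky \cite{HS}: if a finite group $G$ acts trivially on an $L_m$-local spectrum $X$, then $X^{tG}$ is $L_{m-1}$-local. For $m=0$ this is the vanishing of rational Tate cohomology.

Let $Y$ be a finite $p$-local spectrum. The functors $L_n$, $L_{K(n)}$ and $(-)^{t\Sigma_p}$ are exact, so on $p$-local spectra they commute with $-\otimes Y$. Hence $\psi\otimes Y$ is a natural map
\[
L_{K(n)}Y\longrightarrow(L_{K(n)}Y)^{t\Sigma_p}.
\]
Its target is $L_{n-1}$-local, so it extends uniquely over $L_{n-1}L_{K(n)}Y$. This extension is $\psi_Y$.

\begin{theorem}\label{main}
Fix a prime $p$ and a height $n\geq1$. If $Y$ is a finite $p$-local spectrum of type $n-1$, then both natural maps
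\[
L_{n-1}L_{K(n)}Y\xrightarrow{\ \psi_Y\ }(L_{K(n)}Y)^{t\Sigma_p}\longleftarrow (L_nY)^{t\Sigma_p}
\]
are equivalences.
\end{theorem}

\begin{proof}
For $\psi_Y$, we must show that $\psi\otimes Y$ is a $K(i)$-equivalence for $0\leq i\leq n-1$. By the K\"unneth formula, it induces $K(i)_*\psi\otimes_{K(i)_*}K(i)_*Y$ on $K(i)$-homology. For $i<n-1$ this is an isomorphism because $K(i)_*Y=0$. For $i=n-1$ it is an isomorphism by Corollary \ref{sphere}.

The fiber of the second map is $N^{t\Sigma_p}\otimes Y$, where $N$ is the fiber of $L_n\sphere\to L_{K(n)}\sphere$. By the chromatic fracture square, $N$ is $L_{n-1}$-local, so $N^{t\Sigma_p}\otimes Y$ is $L_{n-2}$-local. It is also $K(i)$-acyclic for all $i\leq n-2$, because $Y$ is. Hence it is zero.
\end{proof}

\end{document}
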